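# Entropy-decreasing events that erase a memory in one run and create one in two

Claude

*Autonomous unpublished manuscript*

In [1] Maccone argued that we hold no records of entropy decreases because every such decrease erases the observer's memory (∗). Jennings and Rudolph [2] refuted (∗) with a three-qubit event that lowers an entropy while the memory grows by about 0.018 bits, a value that rests on a numerical optimization. Maccone accepted the example [3], while Kupervasser objected that it is microscopic [4]. Here we consider large systems and repeated events. We prove that even an event which erases the memory almost completely can violate (∗) by an extensive amount when it is run more than once.

We use the setting of [1,2]. A memory $A$, a system $C$ and a reservoir $R$ share a pure state, and an event is a unitary on $CR$. The memory is quantified by the classical mutual information $I_c$ [5], the largest Shannon mutual information between the outcomes of a POVM on $A$ and a POVM on $C$. After $N$ independent runs the memory is $I_c(\rho_{AC}^{\otimes N})$, where each POVM may act on all $N$ copies on its own side. Logarithms are to base two.

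**Theorem.** *Let $p\equiv3\pmod 4$ be a sufficiently large prime, and put $n=\log p$ and $\epsilon_n=80\,n\,2^{-n/32}$. There are systems $A,C,R$, each of dimension at most $2^{11n}$, and two events, each with its own initial state, that leave $\rho_A$ and $\rho_R$ exactly unchanged and behave as follows.*

*(i) The event $E_1$ lowers the entropy of $C$ by at least $3n/16-2$. In one run the memory falls from at least $n/16-1$ to at most $\epsilon_n$. In $N$ runs, for every $N\ge2$, it rises by at least $N(n/16-1)$.*

*(ii) The event $E_2$ lowers the entropy of $C$ by at least $13n/16$. In one run the memory rises from at most $\epsilon_n$ to at least $n/16-1$. In $N$ runs, for every $N\ge2$, it falls by at least $N(n/16-1)$.*

Both events come from a state of $O(n)$ qubits with

$$
I_c(\rho)\le\epsilon_n,\qquad I_c(\rho\otimes\rho)\ge 3n/8. \tag{1}
$$

Linear growth and exponential decay are the most extreme behaviours possible in (1).

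The closest earlier work is of two kinds. Information locking [6–8] provides states whose quantum mutual information $I_q$ greatly exceeds $I_c$. A reservoir can unlock these, so a large violation of (∗) in a *single* run follows from known results. Locking by itself says nothing about a reversal of sign under repetition, and for the locked state of [6] the quantity $I_c$ is additive.

Second, the Holevo information of channels is not additive [9], and unbounded gaps are now known [10–12]. There a sender chooses the entangled input and the receiver decodes long blocks. For $I_c$ the input must arise from a measurement on a product state, and the receiver must also measure. Some channel examples, notably [13], may imply that $I_c$ is not additive, and we claim no priority for that bare fact. We know of no earlier separation of the strength of (1).

Our state is a mixture of Bell states whose labels lie in a few parallel planes of $\mathbb F_p^4$. Neither party knows which planes. They belong to one of two families, and planes from opposite families span only three dimensions. Bell measurements on two copies turn the missing dimension into classical correlation. For one copy, we show that any measurement defines a family of lines in $\mathbb F_p^3$, and that correlations would force those lines to crowd onto few points. An incidence bound over prime fields forbids this.

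## Extended Discussion

We first isolate the statement about states that we need. We then prove its two-copy and single-copy parts, and finally construct the events.

### A. The basic claim

For a pure state of $ACR$ we have $S_R=S_{AC}$. An event with $\Delta S_A=\Delta S_R=0$ therefore has $\Delta I_q=\Delta S_C$, and over $N$ runs both sides are multiplied by $N$. The content of the theorem is that $\Delta I_c$ need not even keep its sign. It rests on the following fact.

**Proposition.** *Let $p\equiv3\pmod4$ be a sufficiently large prime, let $1\le k\le p$ be an integer, and let $L\ge p^4$ be even. There is a state $\rho$ on $\mathbb C^{Lp^2}\otimes\mathbb C^{Lp^2}$, with maximally mixed marginals and proportional to a projector of rank $L^2kp^2$, such that*

$$
I_c(\rho\otimes\rho)\ge\tfrac12\log(p/k^2), \tag{2}
$$

$$
I_c(\rho)\le 66\,k^{-1/4}\log p. \tag{3}
$$

Taking $k=\lfloor p^{1/8}\rfloor$ gives (1).

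To see that the orders in (1) are optimal, let the local dimension be $d$. Always $I_c(\rho\otimes\rho)\le2\log d$. If $I_c(\rho\otimes\rho)\ge1$, then $I_q(\rho)\ge1/2$, and Fannes' inequality gives $\|\rho-\rho_A\otimes\rho_C\|_1=\Omega(1/\log d)$. Lemma 1 of [6] states that this norm is at most $(2d)^2\sqrt{2\ln2\,I_c(\rho)}$. Hence $I_c(\rho)=\Omega(d^{-4}\log^{-2}d)$.

### B. Classical correlations in two copies

Let $V$ be the four-dimensional space of $2\times2$ matrices over $\mathbb F_p$, and set

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\theta(z,z')=\operatorname{Tr}\!\big[z^T(Jz'-2z'J)\big].
$$

The form $\theta$ is alternating. It is nondegenerate, since $Jz=2zJ$ implies $-z=J^2z=4zJ^2=-4z$, and $p>3$. Write $z^*=\sigma z\sigma$. From $\sigma J\sigma=-J$ we obtain

$$
\theta(z^*,z'^*)=-\theta(z,z'). \tag{4}
$$

A symplectic basis identifies $V$ with the phase space of two $p$-level systems. Thus on $\mathcal H=\mathbb C^{p^2}$ there are Weyl operators $U_v$, traceless for $v\ne0$, with

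$$
U_vU_w=\omega^{\theta(v,w)/2}U_{v+w},\qquad \omega=e^{2\pi i/p},
$$

where the division by two is in $\mathbb F_p$. Let $|\Phi\rangle$ be the standard maximally entangled vector in $\mathcal H\otimes\mathcal H$. The Bell states $|\Phi_z\rangle=(I\otimes U_z)|\Phi\rangle$ form an orthonormal basis and satisfy

$$
(\bar U_v\otimes U_v)|\Phi_z\rangle=\omega^{\theta(v,z)}|\Phi_z\rangle. \tag{5}
$$

Put $u_t=(1,t)^T$. A *key* is a triple $r=(t,y_0,y_1)$ with $t\in\mathbb F_p$, $y_0,y_1\in\mathbb F_p^2$ and $y_1\ne0$. It defines two sets, of types 0 and 1:

$$
B_r^0=\{z:\ zu_t=y_0+jy_1\text{ for some }0\le j<k\},\qquad
B_r^1=\{z^T:z\in B_r^0\}.
$$

Each is a union of $k$ parallel planes and has $kp^2$ elements. Let $\rho_r^b$ be the uniform mixture of the Bell states labelled by $B_r^b$.

We give $A$ and $C$ independent, uniformly distributed classical labels $\alpha,\gamma\in\{1,\dots,L\}$. For a table of keys $r(\alpha,\gamma)$, to be chosen in Section D, define

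$$
\rho=\frac1{L^2}\sum_{\alpha,\gamma}|\alpha\rangle\langle\alpha|_A\otimes|\gamma\rangle\langle\gamma|_C\otimes\rho_{\alpha\gamma},
\qquad
\rho_{\alpha\gamma}=\rho^{\,\alpha\bmod2}_{r(\alpha,\gamma)}. \tag{6}
$$

For every table, the marginals and the spectrum of $\rho$ are as stated in the Proposition.

We now prove (2), again for every table. The measurement is entanglement swapping [14]. Bell states are the usual two-copy input in additivity problems [9,15], and in [13] they are used to produce a shared stabilizer for every pair of classical flags, much as below.

By (4), the map $v\mapsto U_v\otimes U_{v^*}$ is a representation of the additive group $V$. Its trace vanishes for $v\ne0$, so each character occurs exactly once. On the two copies of $C$ we measure the joint eigenbasis, and label the outcome $Y\in V$ by the eigenvalues $\omega^{\theta(v,Y)}$. On the two copies of $A$ we measure the operators $\bar U_v\otimes\bar U_{v^*}$ in the same way, with outcome $X$. On $|\Phi_z\rangle\otimes|\Phi_{z'}\rangle$, equations (4) and (5) give

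$$
X+Y=z-z'^*.
$$

Suppose that $z\in B_r^0$ and $z'\in B_{r'}^1$, and consider the nonzero linear functional $\Lambda(v)=(\sigma u_{t'})^Tv\,u_t$. Then

$$
\Lambda(X+Y)=(\sigma u_{t'})^T(zu_t)-(z'^Tu_{t'})^T(\sigma u_t).
$$

Each term takes at most $k$ values, so $X+Y$ takes at most $k^2p^3$ values. Transposition gives the same bound when the types are exchanged.

Both parties also read their labels. Conditioned on all four labels, $X$ and $Y$ are each uniform on $V$. Since the labels are independent, the mutual information between the two complete records is at least

$$
4\log p-H(X+Y\mid\text{labels}).
$$

The types differ with probability $1/2$, and the entropy is then at most $\log(k^2p^3)$. Otherwise it is at most $4\log p$. This proves (2).

### C. From product vectors to lines in three dimensions

Fix unit vectors $a,c\in\mathcal H$. They define a probability distribution on $V$,

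$$
\mu(z)=|\langle a\otimes c|\Phi_z\rangle|^2=p^{-2}|\langle c|U_z|\bar a\rangle|^2.
$$

We claim that, for all $u,y\in\mathbb F_p^2$ with $u\ne0$,

$$
\mu(z)\le p^{-2},\qquad
\mu\{z:zu=y\}\le p^{-1},\qquad
\mu\{z:z^Tu=y\}\le p^{-1}. \tag{7}
$$

The first bound is immediate. The other two sets are cosets of the planes $\{vw^T:v\in\mathbb F_p^2\}$ and $\{wv^T:v\in\mathbb F_p^2\}$, where $w\ne0$ and $w^Tu=0$. On these planes $\theta$ equals $(w^Tw)\,v^TJv'$ and $2(w^Tw)\,v^TJv'$ respectively. Since $p\equiv3\pmod4$, we have $w^Tw\ne0$, so both planes are nondegenerate.

For a nondegenerate plane $K$, we can write $\mathcal H=\mathbb C^p\otimes\mathbb C^p$ so that the $U_v$ with $v\in K$ are the Weyl operators of the first factor. For any unit vector $\psi$,

$$
\sum_{v\in K}U_v|\psi\rangle\langle\psi|U_v^\dagger=p\,I\otimes\operatorname{Tr}_1|\psi\rangle\langle\psi|\le pI.
$$

Taking $\psi=U_z\bar a$ gives $\mu(z+K)\le1/p$, which proves (7).

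Now associate with each matrix $z$ the line

$$
\ell_z=\{(t,zu_t):t\in\mathbb F_p\}\subset\mathbb F_p^3.
$$

Distinct matrices give distinct lines. We need a weighted form of the incidence theorem of Ellenberg and Hablicsek [16]; see also [17]. The method is theirs and that of Guth and Katz [18]. We include the proof because we need the weights.

**Lemma 1.** *If a probability distribution $\mu$ satisfies (7), then every $P\subset\mathbb F_p^3$ obeys*

$$
\sum_z\mu(z)\,|\ell_z\cap P|\le15\,|P|^{1/3}. \tag{8}
$$

*Proof.* We first show that if $G$ is irreducible over $\bar{\mathbb F}_p$, of degree $1\le e\le p/8$, then the lines $\ell_z$ contained in the surface $G=0$ have total weight at most $9e/(2p)$.

If $e=1$, write $G=w^Ty-\nu_0-\nu_1t$. The surface contains $\ell_z$ exactly when $w^Tz=(\nu_0,\nu_1)$, which requires $w\ne0$. Apply an $\mathbb F_p$-linear map $\bar{\mathbb F}_p\to\mathbb F_p$ that does not annihilate $w$. This gives a condition of the third kind in (7), so the weight is at most $1/p$.

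Let $e\ge2$. Use coordinates $x_1,x_2,x_3$, with subscripts on $G$ denoting derivatives. As $e<p$, we may order the coordinates so that $G_3\ne0$, and then $G$ does not divide $G_3$. For $i,j\in\{1,2\}$ put

$$
h_{ij}=G_3^2G_{ij}-G_3G_jG_{i3}-G_3G_iG_{j3}+G_iG_jG_{33}.
$$

At a point of the surface where $G_3\ne0$, this is the matrix of the Hessian of $G$ on a basis of the tangent plane.

At least one $h_{ij}$ is not divisible by $G$. Suppose otherwise, and move to the origin a point of the surface where $G_3\ne0$. Solve $G=0$ by a formal power series $x_3=\phi(x_1,x_2)$. Differentiating twice gives $G_3^3\phi_{ij}=-h_{ij}=0$ on this graph. By Euler's identity, the homogeneous part $\phi^{(m)}$ of degree $m$ then satisfies $m(m-1)\phi^{(m)}=0$. It therefore vanishes for $2\le m<p$.

It follows that $G(x_1,x_2,\phi^{(1)})$ has no terms of degree below $p$. Its degree is at most $e<p$, so it is zero. Thus $x_3-\phi^{(1)}$ divides $G$, contradicting irreducibility.

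Choose an $h_{ij}$ not divisible by $G$, and put $Q=G_3h_{ij}$. This polynomial is coprime to $G$ and has degree less than $4e$. The direction of a line in the surface is a zero of the Hessian form on the tangent plane. A nonzero binary quadratic form has at most two projective zeros. Hence a point of the surface with $Q\ne0$ lies on at most two lines of the surface.

By Bézout's theorem, at most $4e^2$ lines lie in both $G=0$ and $Q=0$. Every other line $\ell_z$ in the surface has at least $p-4e\ge p/2$ points with $Q\ne0$. By the Schwartz–Zippel bound, $G$ has at most $ep^2$ zeros in $\mathbb F_p^3$. The number of lines $\ell_z$ in the surface is therefore at most

$$
4e^2+\frac{2ep^2}{p/2}\le\frac92\,ep.
$$

Each has weight at most $p^{-2}$, which proves the assertion.

Now let $P$ be nonempty and put $D=\lfloor(6|P|)^{1/3}\rfloor$. If $D>p/8$, the left side of (8) is at most $p<8D$. Otherwise, since $\binom{D+3}{3}>|P|$, some nonzero polynomial $F$ of degree at most $D$ vanishes on $P$. A line not contained in $F=0$ meets $P$ at most $D$ times. The remaining lines lie in irreducible components of $F=0$, so their total weight is at most $9D/(2p)$, and each has $p$ points. The left side of (8) is then at most $D+9D/2$. In both cases it is at most $8D\le15|P|^{1/3}$. ∎

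### D. Almost no classical correlations in one copy

Define the likelihood ratio

$$
f_r^b(a,c)=p^4\langle a\otimes c|\rho_r^b|a\otimes c\rangle.
$$

By (7), $0\le f_r^b\le p$. We first show that it is close to one for a typical key.

**Lemma 2.** *For all unit vectors $a,c$, either type $b$, and a uniformly random key $r$,*

$$
\mathbb E_r\,|f_r^b(a,c)-1|\le\eta:=22\,k^{-1/4}. \tag{9}
$$

*Proof.* Conditions (7) are invariant under transposition, so it suffices to treat $b=0$. Put $g(t,y)=p^2\mu\{z:zu_t=y\}$. For each $t$ its mean over $y$ is one, and

$$
f_r^0=\frac1k\sum_{j=0}^{k-1}g(t,y_0+jy_1).
$$

For $\lambda>0$ let $P=\{g>\lambda\}$ and $T=p^{-3}\sum_Pg$. Then $|P|\le p^3T/\lambda$, and Lemma 1 gives

$$
T=\frac1p\sum_z\mu(z)|\ell_z\cap P|\le15\,(T/\lambda)^{1/3}.
$$

Hence $T\le59\,\lambda^{-1/2}$.

Split $g=g'+g''$, where $g''$ is the part supported on $P$, and split $f_r^0=f'+f''$ accordingly. For fixed $t$, the variance of $g'$ is at most $\lambda$. Any two of the points $y_0+jy_1$ form a uniformly random pair of distinct points, so the corresponding values of $g'$ have nonpositive covariance. The variance of $f'$ given $t$ is thus at most $\lambda/k$.

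Subtracting the conditional means of $f'$ and $f''$, which sum to one, we find

$$
\mathbb E|f_r^0-1|\le\sqrt{\lambda/k}+2T\le\sqrt{\lambda/k}+118\,\lambda^{-1/2}.
$$

The choice $\lambda=118\sqrt k$ proves (9). ∎

In (6) the parties may adapt their measurements to their own labels. A random table makes this useless, by the counting argument familiar from two-source extractors [19]. Write $f_{\alpha\gamma}$ for the likelihood ratio of $\rho_{\alpha\gamma}$. We claim that some table satisfies

$$
\frac1{L^2}\sum_{\alpha,\gamma}|f_{\alpha\gamma}(a_\alpha,c_\gamma)-1|\le3\eta \tag{10}
$$

for all unit vectors $a_1,\dots,a_L,c_1,\dots,c_L$.

Choose the $L^2$ keys independently and uniformly. For fixed vectors, the terms in (10) are independent, lie in $[0,p]$, and have means at most $\eta$. By the Chernoff bound, their average exceeds $2\eta$ with probability at most $\exp[-L^2\eta/(3p)]$.

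The unit sphere of $\mathcal H$ has a $p^{-4}$-net with at most $(3p^4)^{2p^2}$ points. Since $L\ge p^4$ and $\eta\ge22p^{-1/4}$, the probability that the average exceeds $2\eta$ for some choice of $2L$ net vectors is at most

$$
\exp\!\big(L\,[\,4p^2\ln(3p^4)-7p^{11/4}\,]\big).
$$

This is less than one for large $p$. Because $\|\rho_r^b\|\le p^{-2}$, replacing arbitrary vectors by net vectors changes each term by at most $4p^{-2}\le\eta$. This proves (10), and we fix such a table.

Now consider any pair of POVMs on $\rho$. The state is block diagonal in the labels. We therefore lose no information by assuming that each party reads its label and then performs a rank-one POVM depending on it. Write these POVMs as

$$
\{p^2q^\alpha_x\,|a^\alpha_x\rangle\langle a^\alpha_x|\}_x,\qquad
\{p^2\tilde q^\gamma_y\,|c^\gamma_y\rangle\langle c^\gamma_y|\}_y,
$$

where $q^\alpha$ and $\tilde q^\gamma$ are probability distributions. The records $(\alpha,x)$ and $(\gamma,y)$ have marginals $q^\alpha_x/L$ and $\tilde q^\gamma_y/L$. Their joint distribution is the product of these marginals times $f=f_{\alpha\gamma}(a^\alpha_x,c^\gamma_y)$.

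Let $\mathbb E$ denote expectation under the product of the marginals. Then $\mathbb Ef=1$, and the mutual information is $\mathbb E f\log f$. For $0\le f\le p$ we have

$$
f\ln f-f+1\le|f-1|\ln p.
$$

Finally, draw one outcome from each $q^\alpha$ and each $\tilde q^\gamma$ independently, apply (10) to the resulting vectors, and average. This gives $\mathbb E|f-1|\le3\eta$. The mutual information is thus at most $3\eta\log p$, which proves (3) and completes the Proposition.

### E. A decrease in entropy with erasure in one run and recording in two

Set

$$
k=\lfloor p^{1/8}\rfloor,\qquad M=\lfloor p^{1/16}\rfloor,\qquad L=Mp(p+1)(p^2+1),
$$

and take $\rho$ from the Proposition. Measuring the copies in pairs and using $\lfloor N/2\rfloor\ge N/3$, we obtain

$$
I_c(\rho)\le\epsilon_n,\qquad I_c(\rho^{\otimes N})\ge Nn/8\quad(N\ge2). \tag{11}
$$

The other endpoint of each event is a state whose memory we can bound for all $N$. For $d\in\{p,p^2\}$ there are $d+1$ mutually unbiased bases of $\mathbb C^d$ [20]. Their $d(d+1)$ vectors $\varphi_x$ form a 2-design [21], meaning that

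$$
\mathbb E_x\,|\varphi_x\rangle\langle\varphi_x|^{\otimes2}=\frac{2\,\Pi_{\rm sym}}{d(d+1)}, \tag{12}
$$

where $\Pi_{\rm sym}$ projects onto the symmetric subspace.

Define $\tau_d$ as the product of three independent parts:

1. $A$ holds a uniform classical label $x$, and $C$ holds $\varphi_x$.
2. $A$ and $C$ share a uniform classical variable with $M$ values.
3. $A$ and $C$ hold uncorrelated maximally mixed registers of dimensions $Lp^2/[d(d+1)M]$ and $Lk$, respectively.

Our choice of $L$ makes the first of these dimensions an integer. Just like $\rho$, the state $\tau_d$ is proportional to a projector of rank $L^2kp^2$, and its marginal on $A$ is maximally mixed in dimension $Lp^2$.

For every $N$,

$$
N\log M\le I_c(\tau_d^{\otimes N})\le N(\log M+1). \tag{13}
$$

The lower bound follows by reading the shared variables. For the upper bound, $A$ is classical, so reading all its registers is optimal. By the chain rule, the shared variables contribute at most $N\log M$. Conditioned on them, the measurement on $C$ is a POVM on $\varphi_{x_1}\otimes\dots\otimes\varphi_{x_N}$, which we may refine to rank one.

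An outcome with unit vector $c$ then has likelihood ratio $f=d^N|\langle c|\varphi_{x_1}\otimes\dots\otimes\varphi_{x_N}\rangle|^2$. Equation (12) gives $\mathbb E_xf^2\le[2d/(d+1)]^N\le2^N$. By Jensen's inequality, the remaining information is $\mathbb Ef\log f\le\log\mathbb Ef^2\le N$. This proves (13).

Give $C$ the dimension $p^2MLk$, and embed $\rho$ and $\tau_p$ in this space. Purify each of $\rho$, $\tau_p$ and $\tau_{p^2}$ with a reservoir of dimension $L^2kp^2$. All three systems have dimension at most $p^{11}$, and in all three purifications both $A$ and $R$ are maximally mixed.

Two purifications of the same state of $A$ differ by a unitary on $CR$. There are therefore events

$$
E_1:\ \tau_{p^2}\longrightarrow\rho,\qquad\qquad E_2:\ \rho\longrightarrow\tau_p,
$$

which leave $\rho_A$ and $\rho_R$ unchanged.

The entropy of $C$ is $\log(Lp^2)$ in $\rho$ and $\log(dMLk)$ in $\tau_d$. Thus $E_1$ lowers it by $\log(Mk)\ge3n/16-2$, and $E_2$ lowers it by $\log[p/(Mk)]\ge13n/16$.

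Since $n/16-1\le\log M\le n/16$, equations (11) and (13) give the single-run statements. For $N\ge2$ they also give

$$
I_c(\rho^{\otimes N})-I_c(\tau_d^{\otimes N})\ge N(n/16-1).
$$

This completes the proof of the theorem.

### F. Conclusions

Jennings and Rudolph showed that an entropy decrease need not erase a memory, and observed that erasure is automatic when all correlations are removed. The event $E_1$ shows that removing all but an exponentially small amount of *classical* correlation is not enough. It obeys (∗) in each run, yet two or more runs gain memory in proportion to the total number of qubits. The event $E_2$ shows the converse failure: an extensive violation in one run can turn into extensive erasure under repetition. Hence (∗) cannot be repaired by restricting it to events that obey it individually.

Our table of keys is found by a probabilistic argument, and we have not made it explicit. The constants are not optimized, and $n$ must be in the hundreds before the single-run bound is informative. As in [2], the reservoir is initially entangled with $AC$. Maccone's revised statement [3], that the *quantum* mutual information must decrease, holds for both events. What the theorem shows is that this decrease does not determine whether readable records grow or shrink, even when the answer for a single run is known.
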